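\documentclass[a4paper,11pt,centertags]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\mc}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\begin{document}

\title[Eigenvalues of non-selfadjoint operators]{On the eigenvalues of non-selfadjoint operators and Weyl's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the eigenvalue bounds of Demuth, Hansmann and
Katriel for Schatten class perturbations of selfadjoint operators. All
exponents $p>0$ are treated at once, by applying Weyl's inequality to a
product of two block triangular matrices.
\end{abstract}

\maketitle

\section{Introduction}
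The purpose of this note is to show that the bounds of Demuth, Hansmann
and Katriel \cite{DHK} on the discrete spectrum of non-selfadjoint
operators follow from linear algebra. The original proof goes through
regularized perturbation determinants, an estimate for the zeroes of
holomorphic functions that grow near the boundary of the disk, and
distortion bounds for conformal maps.

We proceed differently. If $A$ is a Hermitian matrix of norm at most two,
then $A=U+U^*$ with $U$ unitary. For any matrix $K$ and any $\eps>0$, the
eigenvalues of
\[
\begin{pmatrix} I&0\\ \eps^{-1}K&I\end{pmatrix}
\begin{pmatrix} U&\eps I\\ 0&U^*\end{pmatrix}
\]
are the numbers $\zeta$ for which $\zeta+\zeta^{-1}$ is an eigenvalue of
$A+K$. The singular values of both factors are explicit. It remains to
apply Weyl's inequality, which is done in Section~\ref{sec:matrix}, and to
choose $\eps$.

In Section~\ref{sec:bounded}, $A$ is a selfadjoint operator with
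$\sigma(A)=[a,b]$, and $B$ is a bounded operator with $B-A$ in the Schatten
class $\mathbf{S}_p$, $p>0$. With $\kappa=\max(1+p,2p)$, we obtain the main
inequality of \cite{DHK}: for all $\gamma>\kappa$,
\begin{equation}\label{first}
\sum_{\lambda\in\sigma_{disc}(B)}
\frac{\dist(\lambda,[a,b])^\gamma}{|\lambda-a|^{\gamma/2}|\lambda-b|^{\gamma/2}}
\le \frac{c_{\gamma,p}}{(b-a)^p}\,\|B-A\|_{\mathbf{S}_p}^p .
\end{equation}
The constant comes out in closed form,
\begin{equation}\label{const}
c_{\gamma,p}=\frac{2^\kappa\,\gamma}{\min(1,p)\,(\gamma-\kappa)} .
\end{equation}

In Section~\ref{sec:unbounded}, $H_0$ is selfadjoint with
$\sigma(H_0)=[0,\infty)$, $H$ is closed, and
$R_s=(s-H)^{-1}-(s-H_0)^{-1}\in\mathbf{S}_p$ for some $s<0$. Passing to
resolvents as in \cite{DHK}, we deduce the second inequality of that paper:
for all $\gamma>\kappa$,
\begin{equation}\label{second}
\sum_{\lambda\in\sigma_{disc}(H)}
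\frac{\dist(\lambda,[0,\infty))^\gamma}{|\lambda|^{\gamma/2}(1+|\lambda|)^\gamma}
\le c_{\gamma,p}\,|s|^p\max(|s|,|s|^{-1})^{\gamma/2}\,\|R_s\|_{\mathbf{S}_p}^p .
\end{equation}

Earlier work on such bounds follows two lines, which are compared in the
survey \cite{survey}. One counts zeroes of determinants, as in \cite{DHK}
and in the work of Borichev, Golinskii and Kupin \cite{BGK}. The other is
Hansmann's inequality \cite{H11},
\begin{equation}\label{hansmann}
\sum_{\lambda\in\sigma_{disc}(B)}\dist(\lambda,[a,b])^p\le\|B-A\|_{\mathbf{S}_p}^p,
\qquad p\ge1 .
\end{equation}
It has a very short proof by Schur triangularization, adapted from Bouldin,
and for $p\geq1$ it gives more than (\ref{first}). It does not give the
whole theorem, however. The rank-one example in \cite{DHK} shows that
(\ref{hansmann}) fails for every $p<1$, with any constant, and the inclusion
$\mathbf{S}_p\subset\mathbf{S}_1$ misses the range $1+p<\gamma<2$. We know
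of no earlier proof of the full statement that avoids complex analysis. The
argument below uses neither complex analysis nor (\ref{hansmann}), and it is
the same for all $p$.

Closest to it in method is another paper of Hansmann \cite{H17}. There,
eigenvalues outside a disk are counted by means of Carl's inequality, after
a similarity that brings the norm of the unperturbed operator close to its
spectral radius. Weyl's inequality and the parameter $\eps$ play these two
roles here. The compression to a finite-dimensional invariant subspace is
taken from \cite{H11,H13}, and the variable $\zeta$ from \cite{BGK,DHK}.
The decomposition $A=U+U^*$ and the linearization of a quadratic matrix
polynomial are classical, and splittings into triangular factors are
familiar from transfer matrices and from the leapfrog scheme. What appears
to be new is the resulting matrix inequality, Lemma~\ref{lem:matrix}.

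The constants in \cite{DHK} are given by double integrals and differ from
ours. In the appendix we check that Lemma~\ref{lem:matrix} yields those
constants as well. The proofs of (\ref{first}) and (\ref{second}) do not
depend on the appendix.

\section{Preliminaries}\label{sec:prelim}
Operators act in a complex separable Hilbert space, and eigenvalues are
always repeated according to algebraic multiplicity. The discrete spectrum
$\sigma_{disc}$ is the set of isolated eigenvalues of finite algebraic
multiplicity. The singular values of a compact operator $K$ are
$\mu_1(K)\ge\mu_2(K)\ge\dots$, and $\|K\|_{\mathbf{S}_p}^p=\sum_j\mu_j(K)^p$.
They satisfy $\mu_j(XKY)\le\|X\|\,\mu_j(K)\,\|Y\|$. Weyl's inequality
\cite{Weyl}, see also \cite[Theorem II.3.6]{Bhatia}, says that any $n$ of the
eigenvalues of a square matrix $T$ obey
\begin{equation}\label{weyl}
|\zeta_1\cdots\zeta_n|\le\mu_1(T)\cdots\mu_n(T).
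\end{equation}

Let $a<b$. Each $\lambda\in\mc\setminus[a,b]$ can be written as
\[
\lambda=\frac{a+b}2+\frac{b-a}2\cosh w,\qquad \Re w>0,
\]
with $w$ unique modulo $2\pi i$. We put $t(\lambda)=\Re w$. This number does
not change if the same real affine map is applied to $\lambda$ and to
$[a,b]$.

\begin{lemma}\label{lem:dist}
For $\lambda\in\mc\setminus[a,b]$,
\[
\dist(\lambda,[a,b])\le|\lambda-a|^{1/2}|\lambda-b|^{1/2}\tanh t(\lambda).
\]
\end{lemma}
\begin{proof}
We may take $[a,b]=[-1,1]$ and $\lambda=\cosh w$, $w=t+i\theta$. Then
$|\lambda^2-1|^{1/2}=|\sinh w|$, and
\[
\lambda-\sinh w\,\tanh t=\frac{\cosh(w-t)}{\cosh t}=\frac{\cos\theta}{\cosh t}\in[-1,1].
\qedhere
\]
\end{proof}

\section{A linear algebra result}\label{sec:matrix}

\begin{lemma}\label{lem:matrix}
Let $A$ and $K$ be $n\times n$ matrices, with $A=A^*$ and $\|A\|\le2$. Write
the eigenvalues of $A+K$ as $2\cosh w_1,\dots,2\cosh w_n$. Then for every
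$\tau>0$
\[
\sum_{j=1}^n\Re w_j\le n\tau+\sum_{j=1}^n\arsinh\frac{\mu_j(K)}{4\sinh\tau}.
\]
\end{lemma}
\begin{rem}
Equality holds for $A=2I$, $K=4\sinh^2(\tau)\,I$ and $w_j=2\tau$.
\end{rem}
\begin{proof}
The matrix $U=\exp(i\arccos(A/2))$ is unitary, and $A=U+U^*$. Put
$\eps=2\sinh\tau$ and
\[
L=\begin{pmatrix} I&0\\ \eps^{-1}K&I\end{pmatrix},\qquad
D=\begin{pmatrix} U&\eps I\\ 0&U^*\end{pmatrix},\qquad
LD=\begin{pmatrix} U&\eps I\\ \eps^{-1}KU&K+U^*\end{pmatrix}.
\]
Taking the Schur complement of the upper left block, we find
\begin{align*}
\det(\zeta-LD)&=\det\big((\zeta-K-U^*)(\zeta-U)-KU\big)\\
&=\det\big(\zeta^2-\zeta(A+K)+I\big)
=\prod_{j=1}^n(\zeta-e^{w_j})(\zeta-e^{-w_j}).
\end{align*}
So $e^{w_1},\dots,e^{w_n}$ are among the eigenvalues of $LD$, and
(\ref{weyl}) gives
\begin{equation}\label{prod}
\prod_{j=1}^n e^{\Re w_j}\le\prod_{j=1}^n\mu_j(LD)\le\|D\|^n\prod_{j=1}^n\mu_j(L).
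\end{equation}

Consider a triangular $2\times2$ matrix with diagonal entries of modulus one
and off-diagonal entry $x\ge0$. Its singular values have product $1$ and sum
of squares $2+x^2$, so they are $e^{\pm\arsinh(x/2)}$. Diagonalizing $U$
turns $D$ into a direct sum of such matrices with $x=\eps$. If
$K=V\Sigma W^*$ is a singular value decomposition, then
$(W\oplus V)^*L(W\oplus V)$ is a direct sum of such matrices with
$x=\mu_j(K)/\eps$. Hence
\[
\|D\|=e^\tau,\qquad \log\mu_j(L)=\arsinh\frac{\mu_j(K)}{4\sinh\tau}\quad(1\le j\le n).
\]
Now take logarithms in (\ref{prod}).
\end{proof}

\section{Estimates for bounded operators}\label{sec:bounded}
Let $A$ be selfadjoint with $\sigma(A)=[a,b]$, $a<b$, and let $B$ be a
bounded operator with $B-A\in\mathbf{S}_p$ for some $p>0$. Since $B-A$ is
compact, $\sigma_{disc}(B)=\sigma(B)\setminus[a,b]$, and this set has no
limit points outside $[a,b]$, see \cite[Chapter 4.3]{Davies}. We can
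therefore list the discrete eigenvalues $\lambda_1,\lambda_2,\dots$ so that
$t_j=t(\lambda_j)$ is nonincreasing. Set
\[
\nu_j=\frac{\mu_j(B-A)}{b-a},\qquad
S=\sum_j\nu_j^p=\frac{\|B-A\|_{\mathbf{S}_p}^p}{(b-a)^p}.
\]

\begin{lemma}\label{lem:op}
If $B$ has at least $n$ discrete eigenvalues, then for every $\tau>0$
\begin{equation}\label{key}
\sum_{j=1}^n(t_j-\tau)\le\sum_{j=1}^n\arsinh\frac{\nu_j}{\sinh\tau}.
\end{equation}
\end{lemma}
\begin{proof}
After an affine change, which affects neither $t_j$ nor $\nu_j$, we have
$[a,b]=[-2,2]$. Initial segments of Jordan chains of $B$ span an
$n$-dimensional invariant subspace $E$ on which $B$ has the eigenvalues
$\lambda_1,\dots,\lambda_n$. If $P$ is the orthogonal projection onto $E$,
then
\[
B|_E=PA|_E+P(B-A)|_E .
\]
The first term is selfadjoint with norm at most $2$, and the $j$-th singular
value of the second is at most $\mu_j(B-A)=4\nu_j$. Apply
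Lemma~\ref{lem:matrix}.
\end{proof}

\begin{thm}\label{thm:bounded}
Let $\gamma>\kappa=\max(1+p,2p)$, and let $c_{\gamma,p}$ be given by
(\ref{const}). Then
\[
\sum_{\lambda\in\sigma_{disc}(B)}
\frac{\dist(\lambda,[a,b])^\gamma}{|\lambda-a|^{\gamma/2}|\lambda-b|^{\gamma/2}}
\le\sum_n(\tanh t_n)^\gamma
\le\frac{c_{\gamma,p}}{(b-a)^p}\,\|B-A\|_{\mathbf{S}_p}^p .
\]
\end{thm}
\begin{proof}
The first inequality is Lemma~\ref{lem:dist}. Let $q=\min(1,p)$. Comparing
derivatives shows that
\begin{equation}\label{arsinh}
\arsinh x\le x^q/q,\qquad x\ge0 .
\end{equation}
Fix $n$ and take $\tau=t_n/2$ in (\ref{key}), so that each term on the left
is at least $\tau$. By $\sinh\tau\ge\tau$, (\ref{arsinh}) and H\"older's
inequality,
\[
\tau\le\frac1n\sum_{j=1}^n\arsinh\frac{\nu_j}{\tau}
\le\frac1{q\tau^q}\cdot\frac1n\sum_{j=1}^n\nu_j^q
\le\frac1{q\tau^q}\Big(\frac Sn\Big)^{q/p}.
\]
Since $(1+q)p/q=\kappa$ and $q^{p/q}=q$, this means that
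\[
t_n^\kappa\le\frac Mn,\qquad\text{where } M=\frac{2^\kappa S}{q}.
\]
Finally, $\tanh t\le\min(1,t)$, and so
\[
\sum_n(\tanh t_n)^\gamma
\le\int_0^\infty\min\big(1,(M/x)^{\gamma/\kappa}\big)\,dx
=\frac{\gamma M}{\gamma-\kappa}=c_{\gamma,p}\,S.\qedhere
\]
\end{proof}

\begin{rem}
With another constant, (\ref{first}) also holds at the endpoint
$\gamma=\kappa$, which is not covered in \cite{DHK}. For $p\ge1$ this follows
from Hansmann's inequality (\ref{hansmann}), because
$|\lambda-a||\lambda-b|\ge\frac{b-a}2\dist(\lambda,[a,b])$. For $p<1$ we use
(\ref{key}) in the form
$\sum_j(t_j-\tau)_+\le\sum_j\arsinh(\nu_j/\tau)$, where $x_+=\max(x,0)$.
Integration against $\tau^{p-1}d\tau$ over $(0,\infty)$ gives
\[
\sum_jt_j^{1+p}\le p(1+p)\,S\int_0^\infty x^{p-1}\arsinh(1/x)\,dx .
\]
The integral is finite, and Lemma~\ref{lem:dist} completes the argument.
\end{rem}

\section{Estimates for unbounded operators}\label{sec:unbounded}
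Let $H_0$ be selfadjoint with $\sigma(H_0)=[0,\infty)$, and let $H$ be
closed. Suppose that $s<0$ lies in the resolvent set of $H$ and that
$R_s=(s-H)^{-1}-(s-H_0)^{-1}\in\mathbf{S}_p$ for some $p>0$.

\begin{thm}\label{thm:unbounded}
Inequality (\ref{second}) holds for every $\gamma>\max(1+p,2p)$.
\end{thm}
\begin{proof}
Take $A=(s-H_0)^{-1}$ and $B=(s-H)^{-1}$, so that $[a,b]=[1/s,0]$. By the
spectral mapping theorem for resolvents, $\lambda\mapsto(s-\lambda)^{-1}$
maps $\sigma_{disc}(H)$ into $\sigma_{disc}(B)$ and preserves multiplicities,
see \cite[Section 2.1]{survey}. In particular, each
$\lambda\in\sigma_{disc}(H)$ lies outside $[0,\infty)$, so $\lambda=s\omega^2$
with $\Re\omega>0$ and $\omega\ne1$. Then
\[
\frac1{s-\lambda}=\frac1{2s}-\frac1{2s}\cosh w,\qquad
e^w=\frac{\omega+1}{\omega-1},
\]
and $t=t((s-\lambda)^{-1})=\Re w$ satisfies
$\tanh t=2\Re\omega/(1+|\omega|^2)$. Since
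$\dist(\lambda,[0,\infty))\le\big|\lambda-|\lambda|\big|=2|s||\omega|\Re\omega$,
we get
\begin{equation}\label{halfline}
\frac{\dist(\lambda,[0,\infty))}{|\lambda|^{1/2}(1+|\lambda|)}
\le\frac{2|s|^{1/2}\Re\omega}{1+|s||\omega|^2}
\le\max(|s|,|s|^{-1})^{1/2}\tanh t .
\end{equation}
Raise this to the power $\gamma$, sum, and use Theorem~\ref{thm:bounded}.
\end{proof}

\section{Appendix}
We show here that (\ref{key}) also gives Theorems 3, 4 and 5 of \cite{DHK}
with the constants stated there. These are built from
\begin{align*}
m_p(r)&=\frac1{2\pi}\int_0^{2\pi}
\dist\big(\tfrac12(re^{i\theta}+r^{-1}e^{-i\theta}),[-1,1]\big)^{-p}\,d\theta,\\
C_{\gamma,p}&=\int_{1/\gamma}^1\psi(r)\,m_p(r)\,dr,\qquad
\psi(r)=\gamma(\gamma r-1)(1-r)^{\gamma-2},
\end{align*}
and from the constant $\Gamma_p$ in the standard bound for regularized
determinants. For $p\le1$ the value used in \cite{DHK} is $\Gamma_p=1/p$.
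For $p>1$ we need only the scalar case of the inequality that defines
$\Gamma_p$:
\[
\log|F(x)|\le\Gamma_p|x|^p\quad(x\in\mc),\qquad
F(x)=(1-x)\exp\sum_{1\le k<p}\frac{x^k}k .
\]

\begin{prop}\label{prop:const}
In the setting of Section~\ref{sec:bounded}, let $\gamma>\kappa$. Then
$C_{\gamma,p}<\infty$ and
\[
\sum_j(1-e^{-t_j})^\gamma\le
\Gamma_p\Big(\frac2{b-a}\Big)^pC_{\gamma,p}\,\|B-A\|_{\mathbf{S}_p}^p .
\]
\end{prop}
\begin{proof}
We first show that for $\tau>0$
\begin{equation}\label{claim}
\sum_j(t_j-\tau)_+\le2^p\,\Gamma_p\,S\,m_p(e^{-\tau}).
\end{equation}
Let $n$ be the number of $t_j>\tau$; we may assume $n\geq1$. If $p\le1$, then
by (\ref{key}) and (\ref{arsinh}) the left side is at most
$S/(p\sinh^p\tau)$. This suffices, because Lemma~\ref{lem:dist} and
$|\sinh(\tau+i\theta)|\le\cosh\tau$ give $m_p(e^{-\tau})\ge(\sinh\tau)^{-p}$.

If $p>1$, define $u>0$ by $\sinh^2(u/2)=(S/n)^{1/p}$. This quantity is at
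least the mean of $\nu_1,\dots,\nu_n$. So (\ref{key}), with $u/2$ in place
of $\tau$, and the concavity of $\arsinh$ give $t_1+\dots+t_n\le nu$. Hence
$u>\tau$, and the left side of (\ref{claim}) is at most $n(u-\tau)$. To
compare this with $\Gamma_p$, consider the scalar function
\[
h(z)=F\bigg(\frac{\cosh u-1}{\frac12(z+z^{-1})-1}\bigg).
\]
It is holomorphic for $|z|<1$, with $h(0)=1$ and $h(e^{-u})=0$. Jensen's
formula on the circle $|z|=e^{-\tau}$ gives
\[
u-\tau\le\Gamma_p(\cosh u-1)^p\,m_p(e^{-\tau})=2^p\,\Gamma_p\frac Sn\,m_p(e^{-\tau}),
\]
which proves (\ref{claim}).

Since $\psi=(r\varphi')'$ for $\varphi(r)=(1-r)^\gamma$, integration by parts
shows that
\[
(1-e^{-t})^\gamma=\int_0^1(t+\log r)_+\,\psi(r)\,dr
\le\int_{1/\gamma}^1(t+\log r)_+\,\psi(r)\,dr .
\]
Summing over $t=t_j$ and using (\ref{claim}) with $\tau=-\log r$ gives the
stated inequality.

To see that $C_{\gamma,p}$ is finite, let $z=re^{i\theta}$ with $0<r<1$. For
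real $\phi$, the number
\[
\tfrac12(z+z^{-1})-\cos\phi=\frac{(z-e^{i\phi})(z-e^{-i\phi})}{2z}
\]
has modulus at least $\frac12(1-r)^2$, and its imaginary part has modulus at
least $(1-r)|\sin\theta|$. For $0<\beta<\min(1,p)$, the integrand in $m_p(r)$
is therefore at most $2^p(1-r)^{\beta-2p}|\sin\theta|^{-\beta}$. As
$\gamma>\kappa=2p+1-\min(1,p)$, we can choose such a $\beta$ with
$\gamma-2+\beta-2p>-1$, and the double integral converges.
\end{proof}

Proposition~\ref{prop:const} is Theorem 3 of \cite{DHK}, where
$e^{-t(\lambda)}$ is written $|k(\lambda)|$. With $r=e^{-t}$ we have
\[
\tanh t=\frac{1+r}{1+r^2}\,(1-r)\le\frac{1+\sqrt2}2\,(1-r).
\]
By Lemma~\ref{lem:dist}, (\ref{first}) thus holds with $c_{\gamma,p}$ replaced
by $2^p\big(\frac{1+\sqrt2}2\big)^\gamma\Gamma_pC_{\gamma,p}$, which is
Theorem 4 of \cite{DHK}. Lastly, put $z=(\omega-1)/(\omega+1)$ in
(\ref{halfline}), so that $|z|=e^{-t}$. The middle term there becomes
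\[
\frac{2|s|^{1/2}(1-|z|^2)}{|1-z|^2+|s||1+z|^2}\le\frac12|s|^{1/2}C_s\,(1-e^{-t}),
\]
where
\[
C_s=4\sup_{|z|<1}\frac{1+|z|}{|1-z|^2+|s||1+z|^2}.
\]
So the sum in (\ref{second}) is at most
$2^{p-\gamma}C_s^\gamma|s|^{\gamma/2+p}\,\Gamma_pC_{\gamma,p}\|R_s\|_{\mathbf{S}_p}^p$.
This is Theorem 5 of \cite{DHK}, improved by the factor $2^{-\gamma}$.

\end{document}
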